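\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\uk}{\underline{K}}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\fset}{\mathcal{F}}
\newcommand{\inv}{\mathrm{Inv}}
\newcommand{\su}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Continuous fields of Kirchberg algebras]{Continuous Fields of Kirchberg Algebras: A Short Proof of the Dadarlat--Pasnicu Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

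\begin{abstract}
Dadarlat and Pasnicu proved that separable continuous fields of UCT Kirchberg algebras over zero dimensional spaces are inductive limits of finite direct sums of Kirchberg algebras, and classified them by an ordered form of total K-theory. We give a short proof of both results, for stable and nonstable algebras. It uses neither approximately multiplicative maps nor ideal-related KK-theory.
\end{abstract}

\maketitle

\section{Introduction}

Kirchberg algebras, the separable nuclear C*-algebras which are simple and purely infinite, were classified by Kirchberg \cite{Kir} and Phillips \cite{Phi}. Under the universal coefficient theorem (UCT) of \cite{RS}, their stable isomorphism classes are determined by K-theory.

Dadarlat and Pasnicu \cite{DP} extended this classification to the class $\LLL_{uct}$ of separable C*-algebras which are locally approximated by finite direct sums of UCT Kirchberg algebras. They showed that $\LLL_{uct}$ contains the separable continuous fields of UCT Kirchberg algebras over locally compact metrisable zero dimensional spaces. They also showed that every member of $\LLL_{uct}$ is an inductive limit of such direct sums, and that it is determined by an invariant $\inv(A)$ in the stable case and by a refinement $\inv_u(A)$ in general \cite[Thms.~3.6, 5.8, 5.9, Cor.~5.11, Rem.~5.13]{DP}.

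Their proof first obtains $\OOO_\infty$-absorption of the fields from the theory of strongly purely infinite algebras \cite{BK}, \cite{KR}. It then approximates both the domain and the codomain of a morphism by direct sums of simple algebras. This calls for finite presentations of the invariant, for completely positive approximations, and for the uniqueness theorem of Dadarlat and Eilers \cite{DE} for approximately multiplicative maps. A second route to the classification of the fields combines the multicoefficient theorem of Dadarlat and Meyer \cite{DM} for E-theory over a totally disconnected compact space with Kirchberg's ideal-related classification \cite{Kir2}, \cite{Gabe}. It needs considerably more machinery, and it does not cover the algebras in $\LLL_{uct}$ with non-Hausdorff spectrum. Fields with fibers of mixed type over $\mathbb{N}\cup\{\infty\}$ are treated in \cite{GR}.

The purpose of this paper is to prove these results of \cite{DP} without the tools just listed. The main observation is that the codomain need not be approximated, because $\inv(B)$ already records the total K-theory of each corner of $B$. Specifically, $\uk(pBp)$ embeds in $\uk(B)$, and its image is the fiber of the positive semigroup over the class of $p\ot 1_{\OOO_2}$ (Lemma~\ref{corner}). On each simple summand of a building block, a morphism of invariants is therefore the same as a KK-class with values in one corner of $B$. The existence and uniqueness theorem behind the Kirchberg--Phillips classification applies to this corner directly, as it does not require a simple codomain. All the maps between C*-algebras that we construct are $*$-homomorphisms. One further lemma gives the nonstable case, whose proof is only indicated in \cite{DP}.

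Several of the other steps are known, and we prove them in order to show that no difficulty is concealed there. Lemma~\ref{lift} is the weak semiprojectivity established by Neub\"user, Lin \cite{Lin} and Spielberg \cite{Spi}, and later strengthened by Enders \cite{End}. Its proof by lifting a KK-class follows \cite[Lemma~3.5]{DP} and \cite[\S3]{Dad}. The passage from local approximation to inductive limits follows Loring \cite{Lor}; see also \cite{Thi} and \cite[\S3]{Dad}. Passing to a limit in the domain alone is a familiar form of Elliott's intertwining, used for instance in \cite{Rob}. The quasidiagonality of ideals is mentioned in the introduction of \cite{DP}, and its effect on K-theory is known from \cite{BD}. What is new here is the reduction to corners and the treatment of $\inv_u$.

Section~\ref{prelim} states the results that we quote. Section~\ref{fields} proves the structure theorems, which here precede the classification. Section~\ref{invar} recalls the invariants and relates them to corners. Section~\ref{class} classifies $*$-homomorphisms and algebras (Theorems~\ref{main} and~\ref{mainfields}).

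\section{Preliminaries}\label{prelim}

All C*-algebras are separable. As in \cite{DP}, this includes the algebras of sections of continuous fields. Ideals are closed and two-sided. Unitaries are taken in $B$ if $B$ is unital and in its unitization otherwise. We write $\sim$ and $\sim_u$ for Murray--von Neumann and unitary equivalence of projections, and $\approx_u$ for approximate unitary equivalence of $*$-homomorphisms. Recall that $p\sim q$ implies $p\sim_u q$ if the algebra is stable, or if $e-p\sim e-q$ for some projection $e\geq p,q$. We regard $B$ as the corner $B\ot e_{11}$ of $B\ot\KKK$.

\begin{definition}
A sequence $(A_n)$ of C*-subalgebras of $A$ is \emph{exhaustive} if $\dist(a,A_n)\to0$ for all $a\in A$. (Up to passing to a subsequence, this is the notion used in \cite{DP}.) The class $\LLL$ consists of the C*-algebras having an exhaustive sequence of finite direct sums of Kirchberg algebras. Requiring the summands to satisfy the UCT defines $\LLL_{uct}$.

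Let $\BBB$ be the class of finite, possibly empty, direct sums of unital Kirchberg algebras. Let $\BBB_0$ consist of those members of $\BBB$ whose summands satisfy the UCT and have finitely generated K-theory. Both $\BBB$ and $\BBB_0$ are closed under quotients.
\end{definition}

\begin{remark}\label{basic}
A nonunital Kirchberg algebra is the stabilization of a unital one. A unital UCT Kirchberg algebra is an inductive limit of simple algebras in $\BBB_0$ \cite[Props.~4.1.3 and 8.4.13]{Ror}. Hence we may, and always will, choose exhaustive sequences in $\BBB$ for $A\in\LLL$, and in $\BBB_0$ for $A\in\LLL_{uct}$.

Let $p$ be a projection in $A\in\LLL$. Functional calculus gives unitaries $u_n\to1$ such that $p\in u_nA_nu_n^*$ for large $n$, and the sequence $(u_nA_nu_n^*)$ is again exhaustive. Thus $p$ is zero or properly infinite, and $A$ has an approximate unit of projections $e_n\geq p$. Approximate units are not required to be increasing.
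\end{remark}

We write $\uk(A)=K_*(A)\oplus\bigoplus_{m\geq2}K_*(A;\mathbb{Z}/m)$ for total K-theory, and $\Lambda$ for the Bockstein and coefficient operations. Besides Remark~\ref{basic}, we use Kirchberg's isomorphism $D\ot\OOO_2\cong\OOO_2$ for unital Kirchberg algebras $D$ \cite[Thm.~7.1.2]{Ror} and the following three theorems.

\begin{theorem}[Cuntz \cite{Cun}; see {\cite[Lemma~4.15]{BK}}]\label{cuntz}
Suppose that $E$ contains a full properly infinite projection. Then each element of $K_0(E)$ is the class of such a projection, and this projection is unique up to equivalence.
\end{theorem}

\begin{theorem}[\cite{RS}, \cite{DL}]\label{uct}
Let $D\in\BBB_0$. Then $KK(D,-)$ commutes with sequential inductive limits, and the natural map $KK(D,E)\to\mathrm{Hom}_\Lambda(\uk(D),\uk(E))$ is bijective for every $E$.
\end{theorem}

\begin{theorem}[Kirchberg, Phillips]\label{kp}
Let $D$ be a unital Kirchberg algebra and let $E$ be a unital C*-algebra with properly infinite unit. Every $\sigma\in KK(D,E)$ with $\sigma_*[1_D]=[1_E]$ is the class of a unital $*$-homomorphism. Two unital $*$-homomorphisms $D\to E$ with the same KK-class are approximately unitarily equivalent.
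\end{theorem}

This formulation is contained in \cite[Thms.~A and B]{Gabe}, since a unital $*$-homomorphism on $D$ is automatically nuclear, full and strongly $\OOO_\infty$-stable. Phillips's original version would also suffice; see Remark~\ref{phillips}.

\section{Structure of continuous fields}\label{fields}

Both theorems in this section are applications of one lifting lemma.

\begin{lemma}\label{lift}
Let $E=\varinjlim E_n$, with surjective connecting maps and canonical maps $\pi_n:E_n\to E$. Let $D\in\BBB_0$ and let $\varphi:D\to E$ be a $*$-homomorphism. Given a finite set $\fset\subset D$ and $\ep>0$, there are $n$ and a $*$-homomorphism $\psi:D\to E_n$ such that $\|\pi_n\psi(d)-\varphi(d)\|<\ep$ for $d\in\fset$.
\end{lemma}

\begin{proof}
The images under $\varphi$ of the minimal central projections of $D$ lift to mutually orthogonal projections in some $E_n$. We cut down the system by these lifts and treat each summand separately, sending it to zero if $\varphi$ does. So we may assume that $D$ is simple and that $\varphi$ and the connecting maps are unital.

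Now $E$ contains two isometries with orthogonal ranges, hence so does $E_n$ for large $n$. By Theorem~\ref{uct}, $KK(\varphi)$ lifts to some $\sigma\in KK(D,E_n)$. By continuity of $K_0$, we have $\sigma_*[1]=[1]$ after increasing $n$. Theorem~\ref{kp} gives a unital $*$-homomorphism $\psi_0:D\to E_n$ of class $\sigma$. It also gives a unitary $u\in E$ with $\|u\,\pi_n\psi_0(d)\,u^*-\varphi(d)\|<\ep$ for $d\in\fset$. After increasing $n$ again, $u$ lifts to a unitary $v\in E_n$. Take $\psi=v\psi_0(\cdot)v^*$.
\end{proof}

\begin{theorem}\label{local}
Let $A$ be the C*-algebra of sections vanishing at infinity of a continuous field of UCT Kirchberg algebras over a locally compact metrisable zero dimensional space $X$. Then $A\in\LLL_{uct}$.
\end{theorem}

\begin{proof}
Fix a finite set $\fset\subset A$ and $\ep>0$. For $U\subset X$ compact and open, $A(U)=\chi_UA$ is a direct summand of $A$. If $(U_n)$ is a decreasing basis of compact open neighborhoods of $x$, then $A(x)=\varinjlim A(U_n)$, because $\|\chi_{U_n}a\|\to\|a(x)\|$.

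By Remark~\ref{basic}, $A(x)$ has a subalgebra $D_x\in\BBB_0$ containing elements $d_{x,a}$ with $\|d_{x,a}-a(x)\|<\ep$ for $a\in\fset$. Lemma~\ref{lift} gives a compact open neighborhood $U_x$ of $x$ and a $*$-homomorphism $\psi_x:D_x\to A(U_x)$ such that
\[
\|\psi_x(d_{x,a})(y)-a(y)\|<\ep,\qquad a\in\fset,
\]
holds at $y=x$. After shrinking $U_x$, it holds for all $y\in U_x$.

Cover the compact set $\{y:\max_{a\in\fset}\|a(y)\|\geq\ep\}$ by disjoint compact open sets $V_j\subset U_{x_j}$, $1\leq j\leq k$. The subalgebra $\bigoplus_j\chi_{V_j}\psi_{x_j}(D_{x_j})$ of $A$ lies in $\BBB_0$, and $\|a-\sum_j\chi_{V_j}\psi_{x_j}(d_{x_j,a})\|\leq\ep$ for $a\in\fset$.
\end{proof}

\begin{theorem}\label{limit}
Every $A\in\LLL_{uct}$ is the closure of the union of an increasing sequence of subalgebras belonging to $\BBB_0$.
\end{theorem}

\begin{proof}
Let $(A_m)$ be an exhaustive sequence in $\BBB_0$. Let $E_n$ be the C*-algebra of those sequences $(b_m)_{m\geq n}$, $b_m\in A_m$, which converge in $A$. Deleting the first term maps $E_n$ onto $E_{n+1}$, and taking the limit of a sequence identifies $\varinjlim E_n$ with $A$. Apply Lemma~\ref{lift} to an inclusion $D\subset A$ and take the coordinates of the resulting map. This shows:
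\begin{itemize}
\item[$(*)$] if $D\subset A$ is in $\BBB_0$, $\fset\subset D$ is finite and $\ep>0$, then for every large $m$ there is a $*$-homomorphism $\theta:D\to A_m$ with $\|\theta(d)-d\|<\ep$ for $d\in\fset$.
\end{itemize}

Fix a dense sequence $(a_j)$ in $A$ and a dense sequence in each $A_m$. Using $(*)$, choose inductively algebras $D_k=A_{m_k}$, finite sets $\fset_k\subset D_k$ and $*$-homomorphisms $\theta_k:D_k\to D_{k+1}$ such that:
\begin{itemize}
\item[(i)] each of $a_1,\dots,a_k$ is within $2^{-k}$ of $\fset_k$;
\item[(ii)] for $j<k$, the map $\theta_{k-1}\cdots\theta_j$ sends $\fset_j$, and also the first $k$ terms of the dense sequence of $D_j$, into $\fset_k$;
\item[(iii)] $\|\theta_k(d)-d\|<2^{-k}$ for $d\in\fset_k$.
\end{itemize}
By (ii) and (iii), the maps $\theta_n\cdots\theta_k$ converge pointwise, as $n\to\infty$, to a $*$-homomorphism $\gamma_k:D_k\to A$, and $\|\gamma_k(d)-d\|\leq2^{1-k}$ for $d\in\fset_k$. The algebras $\gamma_k(D_k)$ belong to $\BBB_0$. They increase since $\gamma_k=\gamma_{k+1}\theta_k$, and their union is dense by (i).
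\end{proof}

\section{The invariant and corners}\label{invar}

We recall the definitions from \cite[\S4]{DP}. Let $W_m$ be the Moore space obtained by attaching a disc to a circle by a map of degree $m$. Let $W$ be the one-point compactification of $\bigsqcup_{m\geq2}(W_m\setminus\{*\})$, put $Z=\mathbb{T}\times W$, and fix $z_0\in Z$. Then $Z$ is compact and connected, and $\uk(A)=K_0(C(Z,A))$. The summand $K_0(A)$ comes from the constant functions.

\begin{definition}
Let $P(A)$ be the Murray--von Neumann semigroup of $A\ot\KKK$, and put $J(A)=P(A\ot\OOO_2)\oplus\uk(A)$. For a projection $p\in A\ot\KKK$ write
\[
\su{p}=[p\ot1]\in P(A\ot\OOO_2),\qquad \tau(p)=(\su{p},[p])\in J(A).
\]
The invariant $\inv(A)$ consists of $J(A)$, the action of $\Lambda$ on $\uk(A)$, and the subsemigroup
\[
J(A)^+=\{(\su{f(z_0)},[f]) : f\text{ is a projection in }C(Z,A\ot\KKK)\}.
\]
A morphism $\alpha=(\alpha^{(0)},\alpha^{(1)}):\inv(A)\to\inv(B)$ consists of a monoid homomorphism $\alpha^{(0)}:P(A\ot\OOO_2)\to P(B\ot\OOO_2)$ and a graded $\Lambda$-linear map $\alpha^{(1)}:\uk(A)\to\uk(B)$ such that $\alpha(J(A)^+)\subset J(B)^+$.

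Let $P_u(A)$ be the set of unitary equivalence classes $[p]_u$ of projections in $A$. A finite family of classes, repetitions allowed, is orthogonal if it has mutually orthogonal representatives. Put $\inv_u(A)=(\inv(A),P_u(A),\tau)$. A morphism $\inv_u(A)\to\inv_u(B)$ has a further component $\alpha_u:P_u(A)\to P_u(B)$, which preserves orthogonal families and satisfies $\tau\alpha_u=\alpha\tau$.
\end{definition}

Close projections are unitarily equivalent. Hence approximately unitarily equivalent $*$-homomorphisms induce the same morphism of invariants. For the same reason, if $A$ is the closure of an increasing union of subalgebras $A_n$, then each element of $J(A)$ or $P_u(A)$ comes from some $A_n$.

The next lemma is the key to the classification. We write $I_p$ for the ideal of $B\ot\KKK$ generated by a projection $p$.

\begin{lemma}\label{corner}
Let $B\in\LLL$ and let $p,q\in B\ot\KKK$ be projections.

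$(a)$ Every element of $P(B\ot\OOO_2)$ has the form $\su{r}$ for a projection $r\in B\ot\KKK$. Moreover $\su{p}=\su{q}$ if and only if $I_p=I_q$.

$(b)$ The map $\uk(p(B\ot\KKK)p)\to\uk(B)$ induced by inclusion is injective. Its image is
\[
\{x\in\uk(B):(\su{p},x)\in J(B)^+\}.
\]

$(c)$ $p\sim q$ if and only if $\tau(p)=\tau(q)$.
\end{lemma}

\begin{proof}
Since $B\ot\KKK\in\LLL$, we may assume that $B$ is stable and work with projections and ideals of $B$ itself. Let $(B_n)$ be an exhaustive sequence in $\BBB$.

(a) A projection in $B\ot\OOO_2$ is equivalent to one in some $B_n\ot\OOO_2\cong\OOO_2\oplus\dots\oplus\OOO_2$. It is therefore equivalent to $r\ot1$ for a central projection $r$ of $B_n$. If $p\ot1\sim q\ot1$, then $p$ and $q$ vanish in the same quotients of $B$, so $I_p=I_q$. The converse follows from Theorem~\ref{cuntz}, because nonzero projections of $B$ are properly infinite and $K_0(I_p\ot\OOO_2)=0$.

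(b) Put $I=I_p$, which we may assume to be nonzero. As $pBp$ is a full corner of $I$, the map $\uk(pBp)\to\uk(I)$ is an isomorphism \cite{Bro}. It remains to study $\uk(I)\to\uk(B)$.

Let $c_n$ be the unit of $I\cap B_n$, a central projection of $B_n$. The map $B_n/(I\cap B_n)\to B/I$ is injective, hence isometric, so $\|b-c_nb\|=\dist(b,I)$ for $b\in B_n$. It follows that $(c_n)$ is an approximate unit of $I$ which asymptotically commutes with $B$.

Since $I$ and $B$ have approximate units of projections, $\uk(I)$ and $\uk(B)$ are the Grothendieck groups of $P(C(Z,I))$ and $P(C(Z,B))$. Suppose that projections $f,f'\in C(Z,I)$ have the same class in $\uk(B)$. Then $v^*v=f\oplus g$ and $vv^*=f'\oplus g$ for some projection $g\in C(Z,B)$ and some $v\in M_2(C(Z,B))$. There are projections $g_n\in C(Z,I)$ with $g_n-c_ngc_n\to0$. The elements $v_n=(c_n\oplus c_n)v(c_n\oplus c_n)$ lie in $M_2(C(Z,I))$ and satisfy
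\[
v_n^*v_n-f\oplus g_n\to0,\qquad v_nv_n^*-f'\oplus g_n\to0.
\]
Thus $f\oplus g_n\sim f'\oplus g_n$ for large $n$, and $[f]=[f']$ in $\uk(I)$. This proves injectivity.

Suppose that $(\su{p},x)=(\su{f(z_0)},[f])$ for a projection $f\in C(Z,B)$. By (a), $f(z_0)\in I$. The image of $f$ in $C(Z,B/I)$ is a projection which vanishes at one point of the connected space $Z$, so it is zero. Hence $x$ comes from $\uk(I)$. Conversely, the constant function $p$ is a full properly infinite projection in $C(Z,I)$. By Theorem~\ref{cuntz}, any $x\in\uk(I)$ is the class of a full projection $f\in C(Z,I)$. Then $f(z_0)$ generates $I$, and so $\su{f(z_0)}=\su{p}$.

(c) If $\tau(p)=\tau(q)$, then $I_p=I_q$ by (a), and $[p]=[q]$ in $K_0(I_p)$ by the injectivity just proved. Theorem~\ref{cuntz} gives $p\sim q$. The converse is clear.
\end{proof}

The rest of this section is needed only for nonstable algebras.

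\begin{definition}
A morphism $\alpha:\inv_u(A)\to\inv_u(B)$ is \emph{additive} if, for all orthogonal projections $p,p'\in A$, there are orthogonal projections $q\in\alpha_u[p]_u$ and $q'\in\alpha_u[p']_u$ with $q+q'\in\alpha_u[p+p']_u$.
\end{definition}

Morphisms induced by $*$-homomorphisms are clearly additive.

\begin{lemma}\label{additive}
If $A,B\in\LLL$, then every isomorphism $\alpha:\inv_u(A)\to\inv_u(B)$ is additive.
\end{lemma}

\begin{proof}
For $s,t\in P(A\ot\OOO_2)$ write $s\leq t$ if $s+t=t$. By Lemma~\ref{corner}(a), addition corresponds to the sum of ideals and $\leq$ corresponds to inclusion. For a projection $p\in A$ put
\[
N(p)=\{s: s\leq\su{f}\text{ for some projection }f\in A\text{ with }fp=0\}.
\]
This set depends only on $[p]_u$. We use the same notation in $B$. Since $\alpha_u$ and its inverse preserve orthogonality, $\alpha^{(0)}(N(p))=N(q)$ whenever $q\in\alpha_u[p]_u$.

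Let $(e_n)$ be an approximate unit of projections with $e_n\geq p$. If $f$ is a projection with $fp=0$, then $(e_n-p)f\to f$, so $f\in I_{e_n-p}$ for large $n$. Therefore
\begin{equation}\label{N1}
N(p)=\{s:s\leq\su{e_n-p}\text{ for all large }n\}.
\end{equation}
If $p'$ is orthogonal to $p$, we may take $e_n\geq p+p'$, and we obtain
\begin{equation}\label{N2}
N(p)=\{s:s\leq\su{p'}+t\text{ for some }t\in N(p+p')\}.
\end{equation}

We claim that, in any algebra of $\LLL$, the conditions $p\sim q$ and $N(p)=N(q)$ imply $p\sim_uq$. Replacing $p$ and $q$ by nearby projections, we may assume that they lie under a common projection $e$. Choose $e_n\geq e$. By \eqref{N1}, $\su{e-p}\leq\su{e_n-q}$ for large $n$. Since also $e_n-e\leq e_n-q$, we get $\su{e_n-p}\leq\su{e_n-q}$, and equality holds by symmetry. The $K_0$-classes of these two projections agree as well. So $e_n-p\sim e_n-q$ by Lemma~\ref{corner}(c), which proves the claim.

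Now let $p,p'\in A$ be orthogonal projections. Pick $q_0\in\alpha_u[p]_u$, $q_0'\in\alpha_u[p']_u$ and $r\in\alpha_u[p+p']_u$. Then $\tau(r)=\tau(q_0)+\tau(q_0')$. By Lemma~\ref{corner}(c), $r=q+q'$ for projections $q\sim q_0$ and $q'\sim q_0'$ in $B$. The map $\alpha^{(0)}$ takes $\su{p'}$ to $\su{q'}$ and $N(p+p')$ onto $N(r)$. Hence \eqref{N2}, applied in $A$ and in $B$, gives
\[
N(q)=\alpha^{(0)}(N(p))=N(q_0).
\]
By the claim, $q\sim_uq_0$. In the same way $q'\sim_uq_0'$.
\end{proof}

\section{Classification of morphisms and algebras}\label{class}

We prove uniqueness first, then existence.

\begin{proposition}\label{unique}
Let $A\in\LLL_{uct}$ and $B\in\LLL$, and let $\varphi,\psi:A\to B$ be $*$-homomorphisms. Assume that $\inv_u(\varphi)=\inv_u(\psi)$, or that $B$ is stable and $\inv(\varphi)=\inv(\psi)$. Then $\varphi\approx_u\psi$.
\end{proposition}

\begin{proof}
It suffices to treat the restrictions to each term of an exhaustive sequence. So let $A=\bigoplus_iD_i\in\BBB_0$, where $D_i$ is simple with unit $e_i$. By Lemma~\ref{corner}(c), there are $v_i\in B$ with $v_i^*v_i=\varphi(e_i)$ and $v_iv_i^*=\psi(e_i)$. Under either assumption there is a unitary $w$ with $w\varphi(1)w^*=\psi(1)$. After conjugating $\varphi$ by the unitary $\sum_iv_i+w(1-\varphi(1))$, we have $\varphi(e_i)=\psi(e_i)=:q_i$ for all $i$.

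By Lemma~\ref{corner}(b), the two unital maps $D_i\to q_iBq_i$ agree on total K-theory. By Theorems~\ref{uct} and~\ref{kp}, they are approximately unitarily equivalent through unitaries $u_{i,n}\in q_iBq_i$ (take $u_{i,n}=0$ if $q_i=0$). The unitaries $\sum_iu_{i,n}+1-\sum_iq_i$ then show that $\varphi\approx_u\psi$.
\end{proof}

\begin{proposition}\label{exist}
Let $A\in\LLL_{uct}$ and $B\in\LLL$.

$(a)$ If $B$ is stable, every morphism $\alpha:\inv(A)\to\inv(B)$ is induced by a $*$-homomorphism $A\to B$.

$(b)$ Every additive morphism $\alpha:\inv_u(A)\to\inv_u(B)$ is induced by a $*$-homomorphism $A\to B$.
\end{proposition}

\begin{proof}
Suppose first that $A=\bigoplus_iD_i\in\BBB_0$, where $D_i$ is simple with unit $e_i$. By positivity, $\alpha\tau(e_i)=(\su{f_i(z_0)},[f_i])$ for a projection $f_i\in C(Z,B\ot\KKK)$. Since $\alpha^{(1)}$ is graded, $[f_i]$ lies in the summand $K_0(B)$, on which evaluation at $z_0$ is the identity. Hence $q_i=f_i(z_0)$ satisfies
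\[
\tau(q_i)=\alpha\tau(e_i).
\]
The projection $\bigoplus_iq_i$ is equivalent to a projection $r\in B$. In case (a) this holds by stability. In case (b) we take $r\in\alpha_u[1]_u$ and use Lemma~\ref{corner}(c). So we may assume that the $q_i$ are orthogonal projections in $B$ with sum $r$.

By Lemma~\ref{corner}(b) for $A$, we have $(\su{e_i},x)\in J(A)^+$ for every $x\in\uk(D_i)$. Hence $(\su{q_i},\alpha^{(1)}(x))\in J(B)^+$. By the same lemma for $B$, $\alpha^{(1)}$ restricts to a $\Lambda$-linear map
\[
\uk(D_i)\to\uk(q_iBq_i)
\]
which sends $[e_i]$ to $[q_i]$. By Theorems~\ref{uct} and~\ref{kp}, this map is induced by a unital $*$-homomorphism $\varphi_i:D_i\to q_iBq_i$ (take $\varphi_i=0$ if $q_i=0$). Put $\varphi=\sum_i\varphi_i$. Since the $\su{e_i}$ generate $P(A\ot\OOO_2)$, the map $\varphi$ induces $\alpha^{(0)}$ as well as $\alpha^{(1)}$.

In case (b), let $p\in A$ be a projection. By additivity and a unitary conjugation, $r=q+q'$ with $q\in\alpha_u[p]_u$ and $q'\in\alpha_u[1-p]_u$. Lemma~\ref{corner}(c) gives $\varphi(p)\sim q$ and $r-\varphi(p)\sim r-q$. So $\varphi(p)\sim_uq$, and $\varphi$ induces $\alpha_u$ too.

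For general $A$, Theorem~\ref{limit} gives an increasing sequence of subalgebras $A_n\in\BBB_0$ with dense union. By the case just treated, there are $\varphi_n:A_n\to B$ which induce the composition of $\alpha$ with the morphism induced by $A_n\subset A$. By Proposition~\ref{unique}, $\varphi_n|_{A_k}\approx_u\varphi_k$ for $n\geq k$. Choose increasing finite sets $\fset_n\subset A_n$ whose union contains a dense subset of each $A_k$. Conjugating $\varphi_2,\varphi_3,\dots$ in turn by unitaries, we arrange that
\[
\|\varphi_{n+1}(a)-\varphi_n(a)\|<2^{-n},\qquad a\in\fset_n.
\]
Then $(\varphi_n)$ converges pointwise on each $A_k$. The limit extends to a $*$-homomorphism $\varphi:A\to B$ with $\varphi|_{A_k}\approx_u\varphi_k$ for all $k$. Every element of the invariant of $A$ comes from some $A_k$, so $\varphi$ induces $\alpha$.
\end{proof}

\begin{theorem}\label{main}
Let $A\in\LLL_{uct}$ and $B\in\LLL$.

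$(a)$ $\inv_u$ induces a bijection from $\mathrm{Hom}(A,B)/{\approx_u}$ onto the set of additive morphisms $\inv_u(A)\to\inv_u(B)$. If $B$ is stable, then $\inv$ induces a bijection from $\mathrm{Hom}(A,B)/{\approx_u}$ onto the set of all morphisms $\inv(A)\to\inv(B)$.

$(b)$ Suppose that $B\in\LLL_{uct}$. Then $A\cong B$ if and only if $\inv_u(A)\cong\inv_u(B)$. If $A$ and $B$ are stable, then $A\cong B$ if and only if $\inv(A)\cong\inv(B)$.
\end{theorem}

\begin{proof}
Part (a) combines Propositions~\ref{unique} and~\ref{exist}. For (b), let $\alpha$ be an isomorphism of the relevant invariants. In the case of $\inv_u$, both $\alpha$ and $\alpha^{-1}$ are additive by Lemma~\ref{additive}. By (a), $\alpha$ and $\alpha^{-1}$ are induced by $*$-homomorphisms $\varphi:A\to B$ and $\psi:B\to A$, and these satisfy $\psi\varphi\approx_u\mathrm{id}_A$ and $\varphi\psi\approx_u\mathrm{id}_B$. Separable C*-algebras admitting such a pair of maps are isomorphic, by Elliott's intertwining \cite[Cor.~2.3.4]{Ror}. The converse implications are clear.
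\end{proof}

\begin{theorem}\label{mainfields}
Let $A$ and $B$ be the C*-algebras of two continuous fields of UCT Kirchberg algebras over locally compact metrisable zero dimensional spaces. Each of them is an inductive limit of finite direct sums of unital UCT Kirchberg algebras with finitely generated K-theory. They are isomorphic if and only if $\inv_u(A)\cong\inv_u(B)$. If both are stable, they are isomorphic if and only if $\inv(A)\cong\inv(B)$.
\end{theorem}

\begin{proof}
Combine Theorems~\ref{local}, \ref{limit} and~\ref{main}.
\end{proof}

\begin{corollary}\label{hausdorff}
Let $A$ and $B$ be nuclear C*-algebras whose primitive spectra are Hausdorff and zero dimensional and whose simple quotients satisfy the UCT. Then $A\ot\OOO_\infty\ot\KKK\cong B\ot\OOO_\infty\ot\KKK$ if and only if $\inv(A\ot\OOO_\infty)\cong\inv(B\ot\OOO_\infty)$.
\end{corollary}

\begin{proof}
The algebra $A\ot\OOO_\infty\ot\KKK$ has the same primitive spectrum as $A$. By \cite{Fell}, it is the algebra of a continuous field over this space, with fibers the UCT Kirchberg algebras $A(x)\ot\OOO_\infty\ot\KKK$. The same holds for $B$. Since $\inv$ is unchanged by stabilization, Theorem~\ref{mainfields} applies.
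\end{proof}

\begin{remark}
Two details of our formulations differ from \cite{DP}, and both are necessary. First, in Corollary~\ref{hausdorff} (compare \cite[Cor.~5.10]{DP}) the invariant must be computed after tensoring with $\OOO_\infty$. Indeed, $(\su{1},0)$ is positive for $\OOO_\infty$ but not for $\mathbb{C}$.

Second, additivity cannot be omitted from the nonstable part of Theorem~\ref{main}(a). Let $\pi:\OOO_2\oplus\OOO_2\to\OOO_2$ be the first coordinate map. Alter $\inv_u(\pi)$ only at $[(1,1)]_u$, sending this class to that of a projection different from $0$ and $1$. The result is a morphism of invariants. No $*$-homomorphism induces it, since one that sends $(1,0)$ to $1$ is unital.
\end{remark}

\begin{remark}\label{phillips}
Theorem~\ref{kp} was applied only to codomains which absorb $\OOO_\infty$, a case already covered by \cite[Thm.~4.1.1]{Phi} (see \cite[Thm.~3.1]{Dad}). To see this, recall from \cite[Thm.~2.2]{TW} that a unital algebra absorbs $\OOO_\infty$ if and only if it has central sequences $(s_{1,n})$ and $(s_{2,n})$ with $s_{i,n}^*s_{j,n}\to\delta_{ij}1$. This condition holds in $\BBB$, hence in the unital members of $\LLL$, which include all corners $pBp$ with $p\in B\in\LLL$. It passes from the fibers to a unital field over a compact zero dimensional space, by lifting the two elements near each point and patching over a clopen partition. The remaining codomains, namely the corners of $A(U_n)$ and $E_n$ in Section~\ref{fields}, are such fields with fibers in $\LLL$.
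\end{remark}

\begin{thebibliography}{99}

\bibitem{BK} E. Blanchard and E. Kirchberg, \emph{Non-simple purely infinite C*-algebras: the Hausdorff case}, J. Funct. Anal. \textbf{207} (2004), 461--513.

\bibitem{Bro} L. G. Brown, \emph{Stable isomorphism of hereditary subalgebras of C*-algebras}, Pacific J. Math. \textbf{71} (1977), 335--348.

\bibitem{BD} L. G. Brown and M. Dadarlat, \emph{Extensions of C*-algebras and quasidiagonality}, J. London Math. Soc. (2) \textbf{53} (1996), 582--600.

\bibitem{Cun} J. Cuntz, \emph{K-theory for certain C*-algebras}, Ann. of Math. (2) \textbf{113} (1981), 181--197.

\bibitem{Dad} M. Dadarlat, \emph{Continuous fields of C*-algebras over finite dimensional spaces}, Adv. Math. \textbf{222} (2009), 1850--1881.

\bibitem{DE} M. Dadarlat and S. Eilers, \emph{On the classification of nuclear C*-algebras}, Proc. London Math. Soc. (3) \textbf{85} (2002), 168--210.

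\bibitem{DL} M. Dadarlat and T. A. Loring, \emph{A universal multicoefficient theorem for the Kasparov groups}, Duke Math. J. \textbf{84} (1996), 355--377.

\bibitem{DM} M. Dadarlat and R. Meyer, \emph{E-theory for C*-algebras over topological spaces}, J. Funct. Anal. \textbf{263} (2012), 216--247.

\bibitem{DP} M. Dadarlat and C. Pasnicu, \emph{Continuous fields of Kirchberg C*-algebras}, J. Funct. Anal. \textbf{226} (2005), 429--451. Statements and numbers refer to arXiv:math/0409124.

\bibitem{End} D. Enders, \emph{Semiprojectivity for Kirchberg algebras}, arXiv:1507.06091.

\bibitem{Fell} J. M. G. Fell, \emph{The structure of algebras of operator fields}, Acta Math. \textbf{106} (1961), 233--280.

\bibitem{Gabe} J. Gabe, \emph{Classification of $\OOO_\infty$-stable C*-algebras}, Mem. Amer. Math. Soc. \textbf{293} (2024), no.~1461; arXiv:1910.06504.

\bibitem{GR} J. Gabe and E. Ruiz, \emph{Classification of tight C*-algebras over the one-point compactification of $\mathbb{N}$}, arXiv:1311.2821.

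\bibitem{Kir} E. Kirchberg, \emph{The classification of purely infinite C*-algebras using Kasparov's theory}, preprint, 1994.

\bibitem{Kir2} E. Kirchberg, \emph{Das nicht-kommutative Michael-Auswahlprinzip und die Klassifikation nicht-einfacher Algebren}, C*-algebras (M\"unster, 1999), Springer, 2000, pp.~92--141.

\bibitem{KR} E. Kirchberg and M. R{\o}rdam, \emph{Infinite non-simple C*-algebras: absorbing the Cuntz algebra $\OOO_\infty$}, Adv. Math. \textbf{167} (2002), 195--264.

\bibitem{Lin} H. Lin, \emph{Weak semiprojectivity in purely infinite simple C*-algebras}, Canad. J. Math. \textbf{59} (2007), 343--371.

\bibitem{Lor} T. A. Loring, \emph{Lifting solutions to perturbing problems in C*-algebras}, Fields Institute Monographs, vol.~8, Amer. Math. Soc., 1997.

\bibitem{Phi} N. C. Phillips, \emph{A classification theorem for nuclear purely infinite simple C*-algebras}, Doc. Math. \textbf{5} (2000), 49--114.

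\bibitem{Rob} L. Robert, \emph{Classification of inductive limits of 1-dimensional NCCW complexes}, Adv. Math. \textbf{231} (2012), 2802--2836.

\bibitem{Ror} M. R{\o}rdam, \emph{Classification of nuclear, simple C*-algebras}, Encyclopaedia Math. Sci., vol.~126, Springer, 2002, pp.~1--145.

\bibitem{RS} J. Rosenberg and C. Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized K-functor}, Duke Math. J. \textbf{55} (1987), 431--474.

\bibitem{Spi} J. Spielberg, \emph{Weak semiprojectivity for purely infinite C*-algebras}, Canad. Math. Bull. \textbf{50} (2007), 460--468.

\bibitem{Thi} H. Thiel, \emph{Inductive limits of projective C*-algebras}, arXiv:1105.1979.

\bibitem{TW} A. S. Toms and W. Winter, \emph{Strongly self-absorbing C*-algebras}, Trans. Amer. Math. Soc. \textbf{359} (2007), 3999--4029.

\end{thebibliography}
\end{document}
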